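# Minimax rates for deconvolution by the Richardson–Lucy iteration and Newton's recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two estimators of a mixing density that repeat the one-observation update of a Dirichlet process mixture: the Richardson–Lucy (EM) iteration and Newton's predictive recursion. For periodic deconvolution in dimension $d$ with an ordinary smooth kernel, such as the Laplace kernel, we show that the Richardson–Lucy iteration, stopped by a penalized likelihood rule, is minimax optimal for positive densities of every Sobolev smoothness above $d/2$. The rates are adaptive, contain no logarithmic factors, and hold simultaneously for the $L_2$, Wasserstein and Hellinger metrics. Newton's recursion attains the minimax $L_2$-rate in one pass through the data. Both algorithms are also minimax for normal mixtures.

## 1. Introduction

Consider the estimation of a mixing density $g$ from data that arise as follows:

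1. Latent variables $Z_1,\dots,Z_n$ are drawn independently from $g$.
2. Errors $e_1,\dots,e_n$ are drawn from a known density $f$, independently of each other and of the latent variables.
3. Only the sums $X_i=Z_i+e_i$ are observed.

The observations have density $p_g=f*g$. Gao and van der Vaart (2016) put a Dirichlet process prior on the law of the $Z_i$. For the Laplace kernel they obtain, up to logarithms, the contraction rates $n^{-1/8}$ in the Wasserstein metric and $n^{-3/8}$ in the Hellinger metric. They also point out that their posterior is carried by discrete measures, and so cannot recover a mixing density.

A single step of the same scheme does return a density. If the base measure has density $(1/w-1)g$, then the posterior mean given one observation $x$ has density $(1-w)g+w\,g\,f(x-\cdot)/p_g(x)$. Averaging over $x$ with respect to a probability measure $Q$ gives, for $0<w\le1$, the update
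$$
B_{w,Q}\,g(z)=g(z)\Big(1-w+w\int\frac{f(x-z)}{p_g(x)}\,dQ(x)\Big).\tag{1.1}
$$
Two well-known algorithms consist of repeating (1.1).

The first is $\hat g_{t+1}=B_{1,\mathbb P_n}\hat g_t$, for $\mathbb P_n$ the empirical measure. This is the iteration of Richardson (1972) and Lucy (1974), and is the EM algorithm for the mixing distribution. It is a standard tool in astronomy and microscopy, in emission tomography (Shepp and Vardi, 1982), and in particle physics, where it is called iterative Bayesian unfolding (D'Agostini, 1995). The iterates approach the nonparametric maximum likelihood estimator, which is discrete. In practice the iteration is therefore started from a flat density and stopped early, as advocated by Laird and Louis (1991).

The second is $\hat g_{t+1}=B_{w_t,\delta_{X_{t+1}}}\hat g_t$, which uses every observation once. This is the predictive recursion of Newton (2002), introduced as a fast substitute for the Dirichlet posterior.

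We ask whether these algorithms are statistically optimal. For the first, Csiszár and Tusnády (1984) prove convergence of the likelihood, and Aubin-Frankowski, Korba and Léger (2022) give a rate for this convergence in spaces of measures. Resmerita, Engl and Iusem (2007) study weak convergence of the iterates and a stopping rule, under assumptions on the iterates. Other work changes the algorithm, by inserting a smoothing step (Eggermont and LaRiccia, 1995) or by replacing the likelihood with a least squares criterion (Burger, Resmerita and Benning, 2020). For Newton's recursion, Tokdar, Martin and Ghosh (2009) prove consistency, and Martin and Tokdar (2009) bound the Hellinger error of the mixed density by nearly $n^{-1/6}$. See Martin (2021) for a survey and Favaro and Fortini (2024) for deconvolution. We know of no earlier result showing that either algorithm estimates a smooth mixing density at the minimax rate.

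The main contribution of this paper is that both do. For the Richardson–Lucy iteration there is no upper limit on the smoothness that can be exploited, and a rule of Akaike type finds the right number of steps. The rates themselves are classical for Fourier methods (Fan, 1991). Among Bayesian methods, Rousseau and Scricciolo (2024) obtain adaptive Wasserstein rates for the Laplace kernel in dimension one, up to logarithmic factors, by modelling $g$ as a Dirichlet mixture of normals.

For linear iterations the corresponding theory follows from spectral calculus; see Bissantz, Hohage, Munk and Ruymgaart (2007) and Dieuleveut and Bach (2016). For nonlinear iterations one usually assumes a starting point close to the solution, as in Hanke, Neubauer and Scherzer (1995). Here the starting point is far from the solution, and the usual entropy inequality does not even keep the iterates bounded. We overcome this by a second Lyapunov function, in a dual variable, an idea borrowed from the analysis of Bregman iterations by Burger, Resmerita and He (2007). For the update (1.1) this function is only approximately monotone, but a bootstrap argument makes the defect harmless. This brings the iterates into a region where they can be linearized.

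Our results have limits. The model is periodic, the true density is positive with smoothness above $d/2$, and the kernel is continuous and positive. For ordinary smooth kernels the weight in Newton's recursion depends on $n$ and on the smoothness, and we do not determine the rate for the customary decreasing weights.

Section 2 states the results. Section 3 contains entropy inequalities and Section 4 the linearization. In Section 5 these are combined to control the bias and the propagation of noise. Sections 6 and 7 prove the theorems for ordinary smooth kernels, and Section 8 treats normal and other supersmooth mixtures. An appendix contains a Gronwall inequality.

### 1.1. Notation and preliminaries

Integrals are over the torus $\mathbb T=\mathbb R^d/\mathbb Z^d$. The Fourier coefficients of a function or measure $u$ are $\tilde u(\lambda)$, for $\lambda\in\mathbb Z^d$. With $\langle\lambda\rangle=(1+|\lambda|^2)^{1/2}$, the norm of the Sobolev space $H^a$ is given by
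$$
|u|_a^2=\sum_\lambda\langle\lambda\rangle^{2a}|\tilde u(\lambda)|^2 .
$$
Thus $|u|_0$ is the $L_2$-norm. We write $\Pi_h$ for the projection on the frequencies $\langle\lambda\rangle\le1/h$, and $\Pi_h^\perp=1-\Pi_h$. Let $Fu=f*u$, with adjoint $F^*u(z)=\int f(x-z)u(x)\,dx$, which we also apply to measures. The Kullback–Leibler divergence is $K(g,g')=\int g\log(g/g')$.

We use two standard facts (Taylor, 2011, Chapter 13). First, if $\sigma>d/2$ and $|a|\le\sigma$, then
$$
\|u\|_\infty\lesssim|u|_\sigma,\qquad |uu'|_a\lesssim|u|_\sigma|u'|_a.\tag{1.2}
$$
Second, if $a\ge0$ and $\varphi$ is smooth on a compact interval that contains $0$ and the range of $u$, then
$$
|\varphi(u)|_a\lesssim|u|_a\ \text{ if }\varphi(0)=0,\qquad
|\varphi(u)|_a\lesssim\|u\|_\infty|u|_a\ \text{ if }\varphi(0)=\varphi'(0)=0.\tag{1.3}
$$
The constants in (1.3) depend only on $a$, the interval, and bounds on finitely many derivatives of $\varphi$.

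Elsewhere the constants in $\lesssim$ and $\asymp$ may depend on $f$, on the class of densities and on fixed exponents. They never depend on $n$, the weights, the number of steps, or the true density within its class.

## 2. Main Results

Let $f$ be a continuous, strictly positive density on $\mathbb T$. We distinguish two cases:

- *ordinary smooth $f$*: $|\tilde f(\lambda)|\asymp\langle\lambda\rangle^{-\beta}$, for some $\beta>d$;
- *supersmooth $f$*: $e^{-C|\lambda|^\beta}\lesssim|\tilde f(\lambda)|\lesssim e^{-c|\lambda|^\beta}$, for some $\beta,c,C>0$.

The wrapped Laplace density is ordinary smooth and the wrapped normal density is supersmooth, both with $\beta=2$. The observations are a sample from the law $P_*$ with density $p_*=f*g_*$, where $g_*$ belongs to
$$
\mathcal G(s,R)=\{g:\ g\text{ is a probability density and }|\log g|_s\le R\},\qquad s>d/2 .
$$
Both algorithms are started at $\hat g_0=1$.

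**Theorem 1.** *Let $f$ be ordinary smooth, $s_0>d/2$ and $R>0$. Let $\hat g_T$ be the Richardson–Lucy iterates, and let $\hat T$ maximize*
$$
T\mapsto\sum_{i=1}^n\log p_{\hat g_T}(X_i)-\kappa\,T^{d/(2\beta)},\qquad 1\le T\le n^{2\beta/(2s_0+2\beta+d)} .
$$
*Suppose that $\kappa$ exceeds a constant that depends only on $f$, $s_0$ and $R$. Then for every $s\ge s_0$ there is a constant $M$ such that, with probability tending to one uniformly in $g_*\in\mathcal G(s,R)$, we have $\|\log\hat g_{\hat T}\|_\infty\le M$ and*
$$
|\hat g_{\hat T}-g_*|_{-a}\le M\,n^{-(s+a)/(2s+2\beta+d)}\qquad\text{for all }0\le a\le\beta.\tag{2.1}
$$
*The same is true with $\hat T$ replaced by $T_*=\lfloor n^{2\beta/(2s+2\beta+d)}\rfloor$.*

For $a=0$ the loss in (2.1) is the $L_2$-distance between the mixing densities. For $a=1$ it is equivalent to the Wasserstein distance $W_2$, because the densities are bounded above and below (Peyre, 2018). For $a=\beta$ it is equivalent to the Hellinger distance between the mixed densities. The proof gives $M\lesssim\sqrt\kappa$ in (2.1). If no bound $R$ is known, one may therefore let $\kappa$ tend to infinity arbitrarily slowly.

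**Theorem 2.** *Let $f$ be ordinary smooth and $s>d/2$. Let $\hat g_n$ be the result of Newton's recursion with the constant weight $w_t=n^{-(2s+d)/(2s+2\beta+d)}$. Then, for every $R$ and every $M_n\to\infty$,*
$$
\sup_{g_*\in\mathcal G(s,R)}\Pr\big(|\hat g_n-g_*|_0>M_n\,n^{-s/(2s+2\beta+d)}\big)\to0 .
$$

For supersmooth kernels no tuning is needed, and the customary weights are optimal.

**Theorem 3.** *Let $f$ be supersmooth. Let $\hat g$ be either the Richardson–Lucy iterate after a deterministic number $T\in[n^\epsilon,n^{1/2-\epsilon}]$ of steps, for some $\epsilon>0$, or the result of Newton's recursion with weights $w_t=(t+2)^{-\gamma}$, for some $\gamma\in(1/2,1)$. Then, for every $s>d/2$, every $R$ and every $M_n\to\infty$,*
$$
\sup_{g_*\in\mathcal G(s,R)}\Pr\big(|\hat g-g_*|_0>M_n(\log n)^{-s/\beta}\big)\to0 .
$$

All these rates are minimax, by the usual arguments (Tsybakov, 2009, Chapter 2). In the ordinary smooth case let $h=n^{-1/(2s+2\beta+d)}$, and consider the densities $1+c\,h^{s+d/2}\sum_\lambda\pm\cos(2\pi\lambda\cdot z)$, with a sum over $\asymp h^{-d}$ frequencies of size $\asymp1/h$. For small $c$ they belong to $\mathcal G(s,R)$, and the divergences between the laws of the samples are $\lesssim c^2h^{-d}$. A subset of log-cardinality $\asymp h^{-d}$ is separated by a multiple of $h^{s+a}$ in $H^{-a}$, so Fano's lemma applies. In the supersmooth case it suffices to compare the two densities $1\pm c|\lambda|^{-s}\cos(2\pi\lambda\cdot z)$, for $|\lambda|$ a large multiple of $(\log n)^{1/\beta}$.

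The model of Gao and van der Vaart, with Laplace errors on the line and latent variables in a compact interval, can be reduced to the periodic one. Rescale the interval to $[0,1/2]$, give the $X_i$ independent random signs, and reduce modulo 1. The result is a sample from $f*g_*$, where $f$ is a wrapped Laplace density and $2g_*$ is the even periodic extension of the mixing density. If the mixing density is positive and in $H^s[0,1/2]$, with $1/2<s<3/2$, then this extension is in $H^s$. For larger $s$ this is a boundary condition. The estimator $\hat g_{\hat T}(z)+\hat g_{\hat T}(-z)$ then has the rate $n^{-s/(2s+5)}$ in $L_2$ and $n^{-(s+1)/(2s+5)}$ in $W_2$.

## 3. Entropy Inequalities

In this section $f$ may be of either type. To a positive continuous density $g$ we attach
$$
\psi=\log(g/g_*),\qquad r=p_g-p_*,\qquad v=F^*(r/p_g)=1-F^*(p_*/p_g).
$$
These quantities, and $p=p_g$, inherit subscripts, primes and hats from $g$. Every $p_g$ lies between $\min f$ and $\max f$. Hence $K(p_*,p_g)\asymp|r|_0^2$, and $B_{w,Q}g/g$ lies between two positive constants that depend only on $f$.

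The update without noise is $B_{w,P_*}g=g(1-wv)$. Setting $\chi_w(y)=y+w^{-1}\log(1-wy)$, we have
$$
\log(1-wv)=-wv+w\chi_w(v),\qquad v=F^*\Big(\frac r{p_*}-\frac{r^2}{p_gp_*}\Big).\tag{3.1}
$$
The function $\chi_w$ vanishes to second order at zero, and (1.3) applies to it uniformly in $w\in(0,1]$. The effect of replacing $P_*$ by $Q$ is
$$
\xi=\log\frac{B_{w,Q}g}{B_{w,P_*}g}=\log(1+wm),\qquad m=\frac{F^*\big((Q-P_*)/p_g\big)}{1-wv}.\tag{3.2}
$$

The first lemma is classical (Csiszár and Tusnády, 1984). We include the short proof.

**Lemma 1.** *Let $g,g'$ be positive continuous densities, $g^+=B_{w,Q}g$ and $\bar g=B_{1,Q}g'$. Then*
$$
\int\log\frac{p_{g^+}}{p_g}\,dQ\ge0,\qquad w\int\log\frac{p_{g'}}{p_g}\,dQ\le K(\bar g,g)-K(\bar g,g^+).
$$

*Proof.* By concavity of the logarithm it suffices to take $w=1$. The law $\pi_g(dx,dz)=Q(dx)\,g(z)f(x-z)\,dz/p_g(x)$ has second marginal $g^+$. The ratio $p_{g^+}(x)/p_g(x)$ is the conditional mean of $g^+/g$ given $x$ under $\pi_g$. By Jensen's inequality the first integral is therefore at least $K(g^+,g)\ge0$.

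Divergence decreases on passing to marginals, so
$$
K(\bar g,g^+)\le K(\pi_{g'},\pi_g)=\int\bar g\log\frac{g'}g-\int\log\frac{p_{g'}}{p_g}\,dQ .
$$
The first term on the right is at most $K(\bar g,g)$. ∎

If $Q=P_*$ and $g'=g_*$, then $\bar g=g_*$, and the lemma gives
$$
K(g_*,B_{w,P_*}g)\le K(g_*,g)-wK(p_*,p_g).\tag{3.3}
$$
This controls the mixed densities. The next lemma goes one step further and controls the mixing densities.

**Lemma 2.** *Let $g_t$, for $t_0\le t\le T$, be positive continuous densities, and let $w_t\in(0,1]$. Suppose that*
$$
\psi_t=F^*\omega_t+u_t,\qquad\omega_{t+1}=\omega_t-w_t(r_t/p_*-y_t),
$$
*for functions $\omega_t,y_t\in L_2$ and $u_t$ with $\|u_t\|_\infty\le M$. Then, with sums over $t_0\le t<T$ and a constant depending on $M$,*
$$
\max_t|\omega_t|_0^2+\sum w_tK(g_*,g_t)\lesssim|\omega_{t_0}|_0^2+\sum w_t\big(|u_t|_0^2+|r_t|_0^2\big)+\Big(\sum w_t|y_t|_0\Big)^2 .
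$$

*Proof.* Since $r_t=F(g_t-g_*)$,
$$
\int\omega_tr_t=\int(\psi_t-u_t)(g_t-g_*)=K(g_*,g_t)+K(g_t,g_*)-\int u_t(g_t-g_*).
$$
The variational inequality for the divergence and the boundedness of $u_t$ give
$$
\int u_tg_t\le K(g_t,g_*)+\log\int e^{u_t}g_*\le K(g_t,g_*)+\int u_tg_*+C|u_t|_0^2 .
$$
Hence $\int\omega_tr_t\ge K(g_*,g_t)-C|u_t|_0^2$. Expanding $\Omega_{t+1}^2$, for $\Omega_t^2=\int\omega_t^2p_*$, we obtain
$$
\Omega_{t+1}^2+2w_tK(g_*,g_t)\le\Omega_t^2+Cw_t\big(|u_t|_0^2+\Omega_t|y_t|_0\big)+Cw_t^2\big(|r_t|_0^2+|y_t|_0^2\big).
$$
Sum over $t$, and bound $C\sum w_t\Omega_t|y_t|_0$ by $\frac14\max_t\Omega_t^2+C^2(\sum w_t|y_t|_0)^2$. The maximum can then be absorbed in the left side. ∎

**Lemma 3.** *Let $d/2<\sigma\le s'$ and $h\le1$. If $K(g_*,g)\le Mh^{2s'}$ and $|\Pi_h^\perp\psi|_\sigma\le Mh^{s'-\sigma}$, then $|\psi|_0\lesssim h^{s'}$ and $|\psi|_\sigma\lesssim h^{s'-\sigma}$, with constants depending on $M$.*

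*Proof.* We have $K(g_*,g)=\int g_*(e^\psi-1-\psi)$ and $e^y-1-y\ge y^2/(2+|y|)$. Thus $|\psi|_0\lesssim h^{s'}(1+\|\psi\|_\infty)^{1/2}$, and
$$
\|\psi\|_\infty\lesssim|\psi|_\sigma\le h^{-\sigma}|\psi|_0+|\Pi_h^\perp\psi|_\sigma\lesssim h^{s'-\sigma}(1+\|\psi\|_\infty)^{1/2}.
$$
This forces $\|\psi\|_\infty\lesssim1$, and both bounds follow. ∎

## 4. Linearization

In Sections 4–7 the kernel is ordinary smooth, so that $F$ and $F^*$ are isomorphisms from $H^a$ onto $H^{a+\beta}$ for every $a$. The weight is a constant $w\in(0,1]$, and $\tau_t=1+wt$ plays the role of time. For $g_*\in\mathcal G(s,R)$ we set $s_1=\min(s,\beta-d/2)$ and fix numbers $\sigma$ and $b$ with
$$
d/2<\sigma<s_1,\qquad\max(\sigma,\beta-3d/2)<b<\beta-d/2 .
$$
In particular $f\in H^b$. The information operator of the model and the linearized update are
$$
Au=F^*\big(F(g_*u)/p_*\big),\qquad S=1-wA .
$$

**Lemma 4.** *For $0\le a\le a'\le s+2\beta$ and $j\ge0$,*
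$$
|S^ju|_a\lesssim\tau_j^{-(a'-a)/(2\beta)}|u|_{a'} .
$$

*Proof.* The operator $A$ is self-adjoint on $L_2(g_*)$, with quadratic form $\int F(g_*u)^2/p_*$. The Cauchy–Schwarz inequality $F(g_*u)^2\le p_*F(g_*u^2)$ shows that its spectrum lies in $[0,1]$.

By (1.2) and (1.3), for $0\le a\le s$, multiplication by $g_*$ is an isomorphism of $H^a$, and multiplication by $1/p_*$ is an isomorphism of $H^{a+\beta}$. So $A$ is an isomorphism from $H^a$ onto $H^{a+2\beta}$. It follows that
$$
|u|_a\asymp\|A^{-a/(2\beta)}u\|_{L_2(g_*)}
$$
for $a=0$ and $a=2\beta$. The equivalence extends to $a\in[0,2\beta]$ by interpolation, and to $a\le s+2\beta$ by repeated use of the isomorphism. The lemma now follows from the spectral theorem, since $\sup_{0\le x\le1}x^\rho(1-wx)^j\lesssim\tau_j^{-\rho}$ for $\rho\ge0$. ∎

Write $q=r/p_*$, so that $F^*q=A(e^\psi-1)$. By (3.1) the update without noise sends $\psi$ to $S\psi+wN(\psi)$, where
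$$
N(\psi)=-A(e^\psi-1-\psi)+F^*\Big(\frac{q^2}{1+q}\Big)+\chi_w(v).\tag{4.1}
$$
In these logarithmic coordinates the remainder is as smoothing as $A$ itself.

**Lemma 5.** *Let $\psi,\psi'$ be attached to densities $g,g'$ and satisfy $|\psi|_\sigma,|\psi'|_\sigma\le M$. Then, with constants depending on $M$,*
$$
|N(\psi)|_{s+2\beta}\lesssim|\psi|_\sigma|\psi|_s,
$$
$$
|N(\psi)-N(\psi')|_{a+2\beta}\lesssim\big(|\psi|_\sigma+|\psi'|_\sigma\big)|\psi-\psi'|_a,\qquad a\in\{0,\sigma\}.
$$

*Proof.* We have $q=F(g_*(e^\psi-1))/p_*$ and $v=F^*(q/(1+q))$. By (1.2) and (1.3),
$$
|q|_{a+\beta}+|v|_{a+2\beta}\lesssim|\psi|_a,\qquad0\le a\le s .
$$
In particular $\psi$, $q$ and $v$ have uniform norms $\lesssim|\psi|_\sigma$. Each of the three nonlinear functions in (4.1) vanishes to second order at zero. The first assertion follows from (1.3), applied in $H^s$, $H^{s+\beta}$ and $H^{s+2\beta}$, respectively.

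For the second assertion we use the identity
$$
\varphi(y)-\varphi(y')=(y-y')\int_0^1\varphi'\big(y'+\rho(y-y')\big)\,d\rho
$$
together with (1.2), for the pairs of indices $(\sigma,a)$, $(\sigma+\beta,a+\beta)$ and $(\sigma+2\beta,a+2\beta)$. For $\varphi(y)=e^y-1$ and $\varphi(y)=y/(1+y)$ this gives
$$
|q-q'|_{a+\beta}+|v-v'|_{a+2\beta}\lesssim|\psi-\psi'|_a .
$$
For the three functions in (4.1) we have $\varphi'(0)=0$. By (1.3) the integral then has norm $\lesssim|\psi|_\sigma+|\psi'|_\sigma$ in $H^\sigma$, $H^{\sigma+\beta}$ and $H^{\sigma+2\beta}$, respectively. ∎

## 5. Bias and Stability

Let $g_0=1$ and $g_{t+1}=B_{w,P_*}g_t$ be the iterates without noise. The following proposition is the core of the paper. It does not require $g_*$ to be close to the starting point.

**Proposition 1.** *Uniformly in $g_*\in\mathcal G(s,R)$, $w\in(0,1]$ and $t\ge0$,*
$$
|\psi_t|_a+|g_t-g_*|_a\lesssim\tau_t^{-(s-a)/(2\beta)},\qquad0\le a\le s .
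$$

*Proof.* Let $D_t=K(g_*,g_t)$. By (3.3), $D_t$ is nonincreasing and $w\sum_t|r_t|_0^2\lesssim D_0\lesssim1$. By Lemma 1, $K(p_*,p_t)$ is also nonincreasing. Summing (3.3) from $\lfloor t/2\rfloor$ to $t$ therefore shows, for $\mu\ge0$, that
$$
D_t\lesssim\tau_t^{-\mu}\text{ for all }t\quad\Longrightarrow\quad|r_t|_0^2\lesssim\tau_t^{-1-\mu}\text{ for all }t.\tag{5.1}
$$
(For $\tau_t\le2$ the conclusion is trivial.)

*Step 1: decay in $H^\sigma$.* The Fourier coefficients of $g_t-g_*$ are bounded by 2, so $|r_t|_b\lesssim1$. By interpolation, $\|r_t\|_\infty\lesssim|r_t|_\sigma\lesssim|r_t|_0^\vartheta$, for $\vartheta=1-\sigma/b\in(0,1)$. By (3.1),
$$
\psi_{t+1}-\psi_t=-wF^*(r_t/p_*-y_t),\qquad y_t=\frac{r_t^2}{p_tp_*}+(F^*)^{-1}\chi_w(v_t).
$$
Since $|\chi_w(v_t)|_\beta\lesssim|v_t|_\beta^2\lesssim|r_t|_0^2$, we have $|y_t|_0\lesssim|r_t|_0^{1+\vartheta}$.

Fix $T$ and put $h=\tau_T^{-1/(2\beta)}$. Define $u=\Pi_h^\perp\psi_0$ and $\omega_t=(F^*)^{-1}(\psi_t-u)$. As $|\psi_0|_{s_1}\le R$,
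$$
|\omega_0|_0\lesssim h^{s_1-\beta},\qquad|u|_a\lesssim h^{s_1-a}\quad(0\le a\le s_1).
$$
Lemma 2 applies with $u_t=u$. Together with the monotonicity of $D_t$ it gives
$$
|\omega_T|_0^2+\tau_TD_T\lesssim\tau_T^{1-s_1/\beta}+\Big(w\sum_{t<T}|r_t|_0^{1+\vartheta}\Big)^2.\tag{5.2}
$$

Suppose that $D_t\lesssim\tau_t^{-\mu}$ for all $t$, and let $\mu'=\min(\mu+\vartheta,s_1/\beta)<1$. By (5.1), $|r_t|_0^{1+\vartheta}\lesssim\tau_t^{-(1+\mu')/2}$, so the right side of (5.2) is $\lesssim\tau_T^{1-\mu'}$. Since $T$ is arbitrary, the supposition then holds with $\mu'$ in place of $\mu$. It holds for $\mu=0$, and after finitely many repetitions we arrive at
$$
D_T\lesssim h^{2s_1},\qquad|\omega_T|_0\lesssim h^{s_1-\beta}.
$$
Consequently $|\Pi_h^\perp\psi_T|_\sigma\lesssim h^{\beta-\sigma}|\omega_T|_0+|u|_\sigma\lesssim h^{s_1-\sigma}$. Lemma 3 now yields
$$
|\psi_T|_\sigma\lesssim\tau_T^{-\delta},\qquad\delta=(s_1-\sigma)/(2\beta)\in(0,1).\tag{5.3}
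$$

*Step 2: boundedness in $H^s$.* Iterating $\psi_{t+1}=S\psi_t+wN(\psi_t)$ gives
$$
\psi_t=S^t\psi_0+w\sum_{j<t}S^{t-1-j}N(\psi_j).
$$
By (5.3) and Lemmas 4 and 5,
$$
|\psi_t|_s\lesssim1+w\sum_{j<t}\frac{\tau_j^{-\delta}}{\tau_{t-1-j}}|\psi_j|_s .
$$
Lemma 7 in the appendix shows that $|\psi_t|_s\lesssim1$. Hence also $|g_t-g_*|_s\lesssim1$.

*Step 3: the sharp rate.* As $\psi_t$ is uniformly bounded, $D_t\asymp|g_t-g_*|_0^2\asymp|\psi_t|_0^2$. Interpolation between $H^{-\beta}$ and $H^s$ gives $|g_t-g_*|_0\lesssim|r_t|_0^{s/(s+\beta)}$. So (3.3) implies
$$
D_t-D_{t+1}\gtrsim wD_t^{1+\beta/s}.
$$
By convexity of $x\mapsto x^{-\beta/s}$, the sequence $D_t^{-\beta/s}$ then increases by at least a multiple of $w$ at every step. Thus $D_t\lesssim\tau_t^{-s/\beta}$. This is the assertion for $a=0$, and interpolation with Step 2 gives the other cases. ∎

Next let $\hat g_0=1$ and $\hat g_{t+1}=B_{w,Q_t}\hat g_t$, for arbitrary probability measures $Q_t$. Let $\xi_t$ and $m_t$ be given by (3.2), with $g=\hat g_t$ and $Q=Q_t$, and set
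$$
\Delta_t=\log(\hat g_t/g_t),\qquad\zeta_t=\sum_{j<t}S^{t-1-j}\xi_j .
$$

**Proposition 2.** *There are constants $c_0\in(0,1]$, $C$ and $C_0$ with the following property. Given $T$, let $L=1+\log\tau_T$, and let $\varrho$ be the first $t$ with $|\Delta_t|_\sigma>c_0/L$. Then, for $t\le\min(\varrho,T)$ and $a\in\{0,\sigma\}$,*
$$
|\Delta_t|_a\le|\zeta_t|_a+w\sum_{j<t}\frac{C\tau_j^{-\delta}+1/(4L)}{\tau_{t-1-j}}|\Delta_j|_a,\tag{5.4}
$$
*and $|\Delta_t|_a\le C_0\max_{j\le t}|\zeta_j|_a$. In particular, $\varrho>T$ if $|\zeta_t|_\sigma\le c_0/(C_0L)$ for all $t\le\min(\varrho,T)$.*

*Proof.* We have $\hat\psi_{t+1}=S\hat\psi_t+wN(\hat\psi_t)+\xi_t$, and hence
$$
\Delta_t=\zeta_t+w\sum_{j<t}S^{t-1-j}\big(N(\hat\psi_j)-N(\psi_j)\big).
$$
For $j<\varrho$, (5.3) gives $|\psi_j|_\sigma+|\hat\psi_j|_\sigma\lesssim\tau_j^{-\delta}+c_0/L$. For small $c_0$, Lemmas 4 and 5 then yield (5.4). The second bound follows from Lemma 7. Under the final condition, $\varrho\le T$ would imply $|\Delta_\varrho|_\sigma\le c_0/L$, a contradiction. ∎

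For $j<\varrho$ the density $\hat g_j$ is bounded above and below. Therefore $1/\hat p_j$ and $1/(1-w\hat v_j)$ are bounded in $H^\beta$, a fact used in both of the following proofs.

## 6. Proof of Theorem 1

Here $w=1$ and $Q_t=\mathbb P_n$. We choose $\sigma$ and apply Proposition 2 with $s_0$ in the place of $s$. In this section the constants in $\lesssim$ depend only on $f$, $s_0$ and $R$, whereas $C_s$ denotes a constant that may also depend on $s$. Put
$$
\nu=\mathbb P_n-P_*,\qquad h_T=T^{-1/(2\beta)},\qquad\varepsilon_T=(nh_T^d)^{-1/2}.
$$
Let $h_*$ and $\varepsilon_*$ be the values at $T=T_*$, so that $\varepsilon_*/h_*^{s+\beta}\to1$. Let $\bar T$ be the largest value of $T$ allowed in the theorem.

**Lemma 6.** *With probability at least $1-Ch_*^d$, for all $T\ge T_*$, $h=h_T$ and $a\in\{0,\sigma\}$,*
$$
|\Pi_h\nu|_0\lesssim\varepsilon_T,\qquad|\Pi_h^\perp\nu|_{a-\beta}\lesssim h^{\beta-a}\varepsilon_T.\tag{6.1}
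$$

*Proof.* Let $J\asymp h^{-d}$ be the rank of $\Pi_h$ and $k(x-y)$ its kernel. Then $n|\Pi_h\nu|_0^2=n^{-1}\sum_{i,j}k^\circ(X_i,X_j)$, where $k^\circ$ is the kernel centred in both arguments under $P_*$. The diagonal terms contribute at most $4J$. The other terms form a degenerate $U$-statistic, with variance at most $2\,\mathrm Ek(X_1-X_2)^2\le2\|f\|_\infty J$. Thus
$$
\Pr\big(n|\Pi_h\nu|_0^2>5J\big)\le2\|f\|_\infty/J .
$$
A union bound over $h=2^{-l}h_*$, for $l\ge0$, gives $|\Pi_h\nu|_0^2\lesssim h^{-d}/n$ for all $h\le h_*$. The second bound follows by summing over dyadic shells, since $\beta-a>d/2$. ∎

The rest of the proof takes place on this event, for large $n$.

*The stochastic error.* Fix $T_*\le T\le\bar T$ and $h=h_T$. By (3.2), $\xi_j=\log(1+M_j\nu)$, where
$$
M_ju=F^*(u/\hat p_j)/(1-\hat v_j).
$$
For $j<\varrho$ and $0\le a\le\beta$, (1.2) shows that the linear maps $M_j:H^{a-\beta}\to H^a$ are uniformly bounded. In particular $|M_j\nu|_\sigma\lesssim\varepsilon_T$, and so $|\xi_j-M_j\nu|_\sigma\lesssim\varepsilon_T^2$ by (1.3).

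Split $\nu=\Pi_h\nu+\Pi_h^\perp\nu$. By Lemma 4 and (6.1), for $a\in\{0,\sigma\}$,
$$
|S^i\xi_j|_a\lesssim\tau_i^{-(\beta-a)/(2\beta)}\varepsilon_T+h^{\beta-a}\varepsilon_T+\varepsilon_T^2 .
$$
The sum $\zeta_t$ has at most $T=h^{-2\beta}$ terms, and $h^{-\beta}\varepsilon_T\le1$. Hence
$$
|\zeta_t|_a\lesssim h^{-\beta-a}\varepsilon_T,\qquad t\le\min(\varrho,T).
$$
For $a=\sigma$ the right side is at most $n^{-(s_0-\sigma)/(2s_0+2\beta+d)}=o(1/\log n)$. By Proposition 2, $\varrho>T$, and
$$
\|\log\hat g_t\|_\infty\lesssim1,\qquad|\hat g_t-g_t|_0\lesssim h_T^{-\beta}\varepsilon_T,\qquad t\le T.\tag{6.2}
$$

*An upper bound for the likelihood.* Now let $1\le T\le\bar T$ be arbitrary, and let $h$ and $\varepsilon$ be the values belonging to $\max(T,T_*)$. The low frequencies of $\hat g_T-g_*$ are controlled by $\hat r_T$. The high frequencies are controlled by (6.2) and the bound $|g_T-g_*|_s\le C_s$ of Proposition 1. This gives
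$$
|\hat g_T-g_*|_0\lesssim h^{-\beta}\big(|\hat r_T|_0+\varepsilon\big)+C_sh^s.\tag{6.3}
$$
Let $\phi_T=\log(\hat p_T/p_*)$, and let
$$
\Lambda_T=\int\phi_T\,d\mathbb P_n=-K(p_*,\hat p_T)+\int\phi_T\,d\nu .
$$
By (1.2) and (1.3), $|\phi_T|_0\lesssim|\hat r_T|_0$ and $|\phi_T|_\beta\lesssim|\hat g_T-g_*|_0$. By (6.1) and (6.3),
$$
\Big|\int\phi_T\,d\nu\Big|\lesssim\varepsilon|\phi_T|_0+h^\beta\varepsilon|\phi_T|_\beta\lesssim\varepsilon|\hat r_T|_0+\varepsilon^2+C_s\varepsilon h^{s+\beta}.
$$
We have $h\le h_*$ and $\varepsilon^2\le\varepsilon_T^2+\varepsilon_*^2$. Young's inequality therefore gives constants $c_1,C_1>0$, depending only on $f$, $s_0$ and $R$, such that
$$
\Lambda_T\le-c_1|\hat r_T|_0^2+C_1\varepsilon_T^2+C_s\varepsilon_*^2.\tag{6.4}
$$

*A lower bound for the likelihood.* Apply Lemma 1 with $Q=\mathbb P_n$ and $g'=g_*$. Then $\bar g=g_*(1+F^*(\nu/p_*))$, and $|\bar g-g_*|_0\lesssim|\nu|_{-\beta}\lesssim\varepsilon_*$. The lemma shows that $\Lambda_t$ is nondecreasing and that
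$$
-\Lambda_t\le K(\bar g,\hat g_t)-K(\bar g,\hat g_{t+1}).
$$
Sum this over $T'\le t<T_*$, where $T'=\lfloor T_*/2\rfloor$. By (6.2) and Proposition 1,
$$
-\Lambda_{T_*}\le\frac2{T_*}K(\bar g,\hat g_{T'})\lesssim h_*^{2\beta}|\bar g-\hat g_{T'}|_0^2\le C_s\varepsilon_*^2.\tag{6.5}
$$

*Conclusion.* The definition of $\hat T$ gives $\Lambda_{\hat T}-\kappa\varepsilon_{\hat T}^2\ge\Lambda_{T_*}-\kappa\varepsilon_*^2$. By (6.4) and (6.5),
$$
c_1|\hat r_{\hat T}|_0^2+(\kappa-C_1)\varepsilon_{\hat T}^2\le(C_s+\kappa)\varepsilon_*^2 .
$$
If $\kappa\ge2C_1+1$, then it follows that $\hat T\le C_sT_*$ and $|\hat r_{\hat T}|_0\le C_s\sqrt\kappa\,h_*^{s+\beta}$. This is (2.1) for $a=\beta$. Inequality (6.3) gives the case $a=0$, and interpolation gives the others. The uniform bound is part of (6.2). For $T_*$ in place of $\hat T$ we combine (6.4) and (6.5) directly. ∎

## 7. Proof of Theorem 2

Here $T=n$ and $Q_t=\delta_{X_{t+1}}$. With $h=n^{-1/(2s+2\beta+d)}$ we have $w=h^{2s+d}$ and $\tau_n\asymp h^{-2\beta}$. The time $\varrho$ of Proposition 2 is a stopping time for $\mathcal F_t=\sigma(X_1,\dots,X_t)$. With $w'=w/(1-w)$,
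$$
\xi_j=\ell_j-\log\big(1+w'F^*(p_*/\hat p_j)\big),\qquad\ell_j=\log\Big(1+\frac{w'f(X_{j+1}-\cdot)}{\hat p_j(X_{j+1})}\Big).
$$
For $j<\varrho$ we split $\xi_j$ into the martingale difference $\xi_j'=\ell_j-\mathrm E(\ell_j\mid\mathcal F_j)$ and the drift $\xi_j''=\mathrm E(\xi_j\mid\mathcal F_j)$. For $j\ge\varrho$ we set both equal to zero. The corresponding sums satisfy $\zeta_t=\zeta_t'+\zeta_t''$ for $t\le\varrho$. Throughout, $a\in\{0,\sigma\}$.

*The martingale.* For $k=\tau_i^{-1/(2\beta)}$, any translate $u=f(x-\cdot)$ satisfies $|\Pi_ku|_\beta\lesssim k^{-d/2}$ and $|\Pi_k^\perp u|_a\lesssim k^{\beta-d/2-a}$. By Lemma 4, $|S^iu|_a\lesssim k^{\beta-d/2-a}$.

By (1.3), $\ell_j$ is a multiple of order $w$ of such a translate, plus a remainder of norm $\lesssim w^2$ in $H^b$. Under $S^i$ the remainder has $H^a$-norm $\lesssim w^2k^{b-a}$. For $i<n$ we have $wk^{b-\beta+d/2}\lesssim wh^{-d}\le1$, and hence
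$$
|S^i\xi_j'|_a\lesssim w\,\tau_i^{-(\beta-d/2-a)/(2\beta)} .
$$
The sum over $i<n$ of the squares of these bounds is $\lesssim w\,\tau_n^{(d+2a)/(2\beta)}\asymp h^{2(s-a)}$. By orthogonality, $\mathrm E|\zeta_t'|_0^2\lesssim h^{2s}$ for every $t\le n$.

Martingale differences $d_j$ in a Hilbert space with $\|d_j\|\le c_j$ satisfy
$$
\Pr\Big(\Big\|\sum d_j\Big\|\ge x\Big)\le2\exp\Big(-\frac{x^2}{2\sum c_j^2}\Big)
$$
(Pinelis, 1994, Theorem 3.5). Apply this for each fixed $t$ and take a union bound. With probability at least $1-2/n$,
$$
\max_{t\le n}|\zeta_t'|_\sigma\lesssim h^{s-\sigma}\sqrt{\log n}.
$$

*The drift.* Expand both logarithms in $\xi_j$ as power series. The linear terms cancel in conditional expectation, so that
$$
\xi_j''=\sum_{l\ge2}\frac{(-1)^{l+1}(w')^l}{l}\Big[\int f(x-\cdot)^l\frac{p_*(x)}{\hat p_j(x)^l}\,dx-\big(F^*(p_*/\hat p_j)\big)^l\Big].
$$
The integral is a convolution. By (1.2) its norm in $H^{b+\beta}$ is at most $|f^l|_b\,|p_*/\hat p_j^l|_\beta\le C^l$. The second term in the brackets has norm at most $C^l$, even in $H^{2\beta}$. For large $n$, therefore, $|\xi_j''|_{b+\beta}\lesssim w^2$. By Lemma 4,
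$$
|\zeta_t''|_a\lesssim w^2\sum_{i<n}\tau_i^{-(b+\beta-a)/(2\beta)}\lesssim w\,h^{b-\beta-a}\le h^{2s-d/2-a}\le h^{s-a}.
$$

*Conclusion.* Since $h^{s-\sigma}\sqrt{\log n}=o(1/\log n)$, Proposition 2 shows that $\Pr(\varrho\le n)\le2/n$ for large $n$. Multiply (5.4), for $a=0$, by $1_{\{\varrho>n\}}$, and take root mean squares. Minkowski's inequality and Lemma 7 give
$$
\mathrm E\,|\Delta_n|_0^2\,1_{\{\varrho>n\}}\lesssim\max_{t\le n}\mathrm E|\zeta_t'+\zeta_t''|_0^2\lesssim h^{2s}.
$$
On $\{\varrho>n\}$ we have $|\hat g_n-g_n|_0\lesssim|\Delta_n|_0$, while $|g_n-g_*|_0\lesssim h^s$ by Proposition 1. Markov's inequality completes the proof. ∎

## 8. Normal Mixtures

We prove Theorem 3, for which no linearization is needed. As $f$ is supersmooth, $p_g$, $1/p_g$ and $1/(1-wv)$ are bounded in every $H^a$, uniformly in $g$ and $w$. Moreover $F^*$ maps every Sobolev space boundedly into every other. In particular $\|r\|_\infty\lesssim|r|_0^{1/2}$, by interpolation, and $|\chi_w(v)|_s\lesssim|r|_0^2$.

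Let $T$ be the number of steps, $\tau_t=1+\sum_{j<t}w_j$ and $\Xi_t=\sum_{j<t}\xi_j$. We claim that there are $c>0$ and times $t_0$ such that $\tau_{t_0}^2\le n^{-c}\tau_T$ for large $n$ and, uniformly in $g_*$,
$$
\max_{t\le T}|\Xi_t|_s=O_P(1),\qquad\max_{t_0\le t\le T}|\Xi_t-\Xi_{t_0}|_s=O_P(n^{-c}).\tag{8.1}
$$
For the Richardson–Lucy iteration take $t_0=0$, and note that all $|\xi_t|_s$ are $\lesssim|\mathbb P_n-P_*|_{-d}=O_P(n^{-1/2})$. For Newton's recursion, the $m_t$ of (3.2) are martingale differences that are bounded in $H^s$, and $|\xi_t-w_tm_t|_s\lesssim w_t^2$. Since $\sum_{t\ge t_0}w_t^2\lesssim t_0^{1-2\gamma}$ and $\tau_t\asymp t^{1-\gamma}$, Doob's inequality gives the claim with $t_0=\lceil n^{1/4}\rceil$.

We work on the event where the two maxima in (8.1) are at most $M$ and $Mn^{-c}$, and let constants depend on $M$. By (3.3), $D_t=K(g_*,\hat g_t)$ satisfies
$$
D_{t+1}\le D_t-w_tK(p_*,\hat p_t)-\int g_*\xi_t .
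$$
It follows that
$$
\sum_{t<T}w_t|\hat r_t|_0^2\lesssim1,\qquad D_T\le D_t+Cn^{-c}\quad(t_0\le t\le T).\tag{8.2}
$$
In particular $Y_t=\hat\psi_0+\Xi_{t_0}+\sum_{j<t}w_j\chi_{w_j}(\hat v_j)$ is bounded in $H^s$.

Let $1/h$ be a multiple of $(\log n)^{1/\beta}$ so small that $(F^*)^{-1}\Pi_h$ has norm $\lesssim n^{c/4}$ on $L_2$. By (3.1), $\hat\psi_t=F^*\omega_t+u_t$ for $t\ge t_0$, where
$$
\omega_t=(F^*)^{-1}\Pi_hY_t-\sum_{j<t}w_j\frac{\hat r_j}{\hat p_j},\qquad u_t=\Pi_h^\perp Y_t+\Xi_t-\Xi_{t_0}.
$$
These functions satisfy $|u_t|_s\lesssim1$, $|u_t|_0\lesssim h^s$ and $|\omega_{t_0}|_0\lesssim n^{c/4}+\tau_{t_0}$. The recursion of Lemma 2 holds with
$$
y_t=\frac{\hat r_t^2}{\hat p_tp_*}+(F^*)^{-1}\Pi_h\chi_{w_t}(\hat v_t),\qquad|y_t|_0\lesssim|\hat r_t|_0^{3/2}+n^{c/4}|\hat r_t|_0^2 .
$$
By (8.2) and Hölder's inequality, $\sum w_t|y_t|_0\lesssim\tau_T^{1/4}+n^{c/4}$. So Lemma 2 gives
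$$
|\omega_T|_0^2+\sum_{t_0\le t<T}w_tD_t\lesssim n^{c/2}+\tau_{t_0}^2+\tau_T^{1/2}+\tau_Th^{2s}\lesssim\tau_Th^{2s}.
$$
Combined with (8.2) and $\tau_T-\tau_{t_0}\asymp\tau_T$, this shows that $D_T\lesssim h^{2s}$ and $|\omega_T|_0\lesssim\sqrt n$.

Let $h'=h/C'$, for a sufficiently large constant $C'$. The upper bound on $\tilde f$ gives $|\Pi_{h'}^\perp F^*\omega_T|_s\lesssim1$, and hence $|\Pi_{h'}^\perp\hat\psi_T|_s\lesssim1$. Lemma 3, with $\sigma=s'=s$, yields $|\hat\psi_T|_0\lesssim h^s$ and $\|\hat\psi_T\|_\infty\lesssim1$. Thus $|\hat g_T-g_*|_0\lesssim(\log n)^{-s/\beta}$, on an event whose probability is arbitrarily close to one for large $M$. ∎

## 9. Appendix: a Gronwall inequality

**Lemma 7.** *Let $w\in(0,1]$, $\tau_t=1+wt$ and $\delta\in(0,1)$, and let $\eta\ge0$ satisfy $\eta(1+\log\tau_T)\le1/4$. Suppose that nonnegative numbers $x_t$ satisfy*
$$
x_t\le M+w\sum_{j<t}\frac{C\tau_j^{-\delta}+\eta}{\tau_{t-1-j}}\,x_j,\qquad0\le t\le T .
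$$
*Then $x_t\le C_0M$ for $t\le T$, where $C_0$ depends only on $C$ and $\delta$.*

*Proof.* We have $w\sum_{j<t}1/\tau_{t-1-j}\le1+\log\tau_t$. Splitting the sum at $j=t/2$ also gives
$$
w\sum_{j<t}\frac{\tau_j^{-\delta}}{\tau_{t-1-j}}\lesssim\tau_t^{-\delta}(1+\log\tau_t).
$$
Hence there is a number $\tau^*$, depending only on $C$ and $\delta$, such that $x_t\le M+\frac12\max_{j<t}x_j$ whenever $\tau_t>\tau^*$. For $\tau_t\le\tau^*$ we use $x_t\le M+(C+1)w\sum_{j<t}x_j$, which gives $x_t\le Me^{(C+1)\tau^*}$. The lemma follows by induction, with $C_0=\max(2,e^{(C+1)\tau^*})$. ∎
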